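# Quantile regression is Gaussian in total variation when p² = o(n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider quantile regression with $p$ regressors, an arbitrary design with maximal leverage $\kappa$, and independent, possibly heteroscedastic responses. We prove that the law of the whole coefficient vector is within $C\sqrt{p\kappa}$ of the usual sandwich normal law in total variation. For balanced designs the bound is $Cp/\sqrt n$. Earlier results for general designs needed $p^3=o(n)$, up to logarithms, even for one linear contrast. The rate is optimal. At $p\asymp\sqrt n$, a contrast can fail to be asymptotically normal under every centring and scaling. The proof replaces the Bahadur representation by exact identities obtained by conditioning on the fit and the residual signs.

## 1. Introduction

Kim (2007) estimates varying-coefficient quantile curves by linear quantile regression on a growing spline basis. That paper obtains convergence rates, and a score test whose null model has fixed dimension, but no distribution for the estimated curves. The underlying question is common to all series and many-regressor quantile models: how many parameters can quantile regression fit before its normal approximation fails? We answer it for general designs.

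### 1.1 Results

Let $X$ be a deterministic $n\times p$ matrix of rank $p$, with rows $x_i'$. Let $Y_1,\dots,Y_n$ be independent and let $\tau\in(0,1)$. The Koenker–Bassett estimator is
$$\hat\beta\in\arg\min_u\sum_i\rho_\tau(Y_i-x_i'u),\qquad \rho_\tau(y)=y(\tau-1\{y<0\}).$$
If there are several minimisers, take the lexicographically smallest in any fixed linear coordinate system.

The target $\beta$ is the population fit. Writing $F_i$ for the distribution function of $Y_i-x_i'\beta$ and $\tau_i=F_i(0)$, it is defined by
$$\sum_i(\tau_i-\tau)x_i=0. \tag{1}$$
A correctly specified model has $\tau_i=\tau$, but we do not require this.

**Assumption (A).** Each $F_i$ is continuous. On $[-2r,2r]$ it has an $A$-Lipschitz density $f_i$ with $A^{-1}\le f_i\le A$.

Put
$$\kappa=\max_i x_i'(X'X)^{-1}x_i,\qquad J=\sum_if_i(0)x_ix_i',\qquad \Sigma=J^{-1}\Big(\sum_i\tau_i(1-\tau_i)x_ix_i'\Big)J^{-1}.$$
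Always $\kappa\ge p/n$. A sequence of designs is *balanced* if $\kappa=O(p/n)$.

**Theorem 1.** Under (A), with $C$ depending only on $A$ and $r$,
$$d:=d_{TV}\big(\hat\beta,\;N(\beta,\Sigma)\big)\le C\sqrt{p\kappa}.$$

The bound covers every Borel set in $\mathbb R^p$. It therefore applies at once to contrasts, maxima, quadratic forms and any other function of $\hat\beta$.

**Theorem 2 (sharpness).**

(a) For every $\tau$ there are $c>0$ and an error law $F$, satisfying (A) and $F(0)=\tau$, with the following property. For i.i.d. errors from $F$ and *every* design with an intercept and $\kappa\le c$,
$$d\sqrt{\log(e/d)}\ge c\min(1,p/\sqrt n).$$

(b) For median regression in a one-way layout with equal even group sizes and uniform errors, $d\ge c\min(1,\sqrt{p\kappa})$.

(c) Let $\tau=1/2$ and $\lambda>0$. There are balanced designs with $p/\sqrt n\to\lambda$, i.i.d. uniform errors, and vectors $c_n$ such that
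$$c_n'(\hat\beta-\beta)\Rightarrow\tfrac12N(-\lambda,1)+\tfrac12N(\lambda,1).$$
No deterministic centring and scaling makes this contrast asymptotically standard normal.

Thus, along any balanced sequence of designs with an intercept and $p=o(n)$, the normal approximation holds for all error laws satisfying (A) **if and only if $p^2/n\to0$**. Section 7 treats random designs, varying coefficients and standard errors.

### 1.2 Best previous results

*One contrast.* Welsh (1989), He and Shao (2000) and Pan and Zhou (2021) prove asymptotic normality when $p^3=o(n)$, up to logarithms. He, Pan, Tan and Zhou (2023) reach $p^{8/3}=o(n)$ by replacing the estimator with a smoothed one.

*Joint laws.* Belloni, Chernozhukov, Chetverikov and Fernández-Val (2019) construct couplings for series estimators, under conditions of order $p^4=o(n)$ or stronger. For locally supported bases, Cattaneo, Feng and Shigida (2024) obtain Bahadur representations when $p^2=o(n)$ and uniform Gaussian couplings when $p^3=o(n)$, up to logarithms. Luo and Zhou (2026) approximate sieve M-estimators for time series over convex sets, in dimensions up to between $n^{1/4}$ and $n^{2/5}$, depending on the loss.

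*Fixed dimension.* For fixed designs, Portnoy (2012) obtains error $(\log n)^{3/2}n^{-1/2}$ under a Cramér-type condition on the design. At a given $\tau$, Theorem 1 removes both the logarithm and that condition.

*Additional structure.* Particular functionals can tolerate larger $p$. Examples are slopes in fixed-effects panels (Chiang and Wu, 2026; Chiang, Galvao, Wei and Wu, 2026). For smooth losses, normal approximations extend to $p$ of about $n^{2/3}$ (Portnoy, 1985; Mammen, 1989). Theorem 2(c) shows that this range is impossible for the check loss on general balanced designs.

Our results concern one quantile level. The couplings of Belloni et al., Cattaneo et al. and Portnoy (2012) are uniform in $\tau$, which we do not address.

### 1.3 Method and tools

Given the fit and the residual signs, the responses are independent. This gives exact moment identities for the signs. Given only the signs, the estimator has a Lipschitz density, which we show is nearly Gaussian. It then remains to study the centre of that Gaussian.

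The starting point is the finite-sample density calculation of Koenker and Bassett (1978), also used by Portnoy (2012). The conditional independence is analogous to the Markov property of Poisson convex hulls used by Baldin and Reiß (2016). Section 4 uses the Gaussian PAC-Bayes smoothing device associated with Catoni, and Lemma 5 uses the standard Stein-kernel interpolation.

We use the Sudakov–Fernique inequality, Gaussian concentration, and the following facts.

* **(T1)** If $\eta$ is uniform on $[-1,1]^n$ and $\Phi$ is $L$-Lipschitz, then $\operatorname{Var}\Phi(\eta)\le L^2$ (Poincaré inequality).
* **(T2)** For a Gaussian measure $\gamma$ with covariance $\Lambda$ and Lipschitz $g$, $\int|g-\int g\,d\gamma|\,d\gamma\le C\|\Lambda\|^{1/2}\int|\nabla g|\,d\gamma$, with $C$ universal (Pisier, 1986).
* **(T3)** For independent centred $\eta_i$, an independent copy $\tilde\eta$, and $c_{ij}$ in a normed space, $E\|\sum_{i\ne j}c_{ij}\eta_i\eta_j\|\le CE\|\sum_{i\ne j}c_{ij}\eta_i\tilde\eta_j\|$ (de la Peña and Giné, 1999, Theorem 3.1.1).
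* **(T4)** For independent symmetric $y_i$ and $L$-Lipschitz $\phi_i$ with $\phi_i(0)=0$, $E\sup_v|\sum\phi_i(v_i)y_i|\le2LE\sup_v|\sum v_iy_i|$, over any bounded set of $v$ (Ledoux and Talagrand, 1991, Theorem 4.12).
* **(T5)** For standard Gaussian $G$ and bounded $\Psi$, $E\Psi(G+u)\le\log Ee^{\Psi(G)}+|u|^2/2$ (Gibbs variational inequality).

**Conventions for Sections 2–5.** By equivariance we take $\beta=0$ and $X'X=I$. Write
$$\delta=\hat\beta,\qquad \Delta=X\delta,\qquad h_i=|x_i|^2,\qquad \varepsilon=\sqrt{p\kappa}.$$
Here $|\cdot|$ is the Euclidean norm and $|\cdot|_q$ the $\ell_q$ norm. We have
$$\textstyle\sum h_i=p,\qquad \sum h_i^2\le\varepsilon^2,\qquad |\Delta|=|\delta|,\qquad |\Delta|_\infty\le\sqrt\kappa|\delta|.$$
Constants $c,C$ depend only on $A,r$. Since $d\le1$, we may assume that $\varepsilon$ is below any fixed such constant.

On $[-r,r]$ we have $r/A\le F_i\le1-r/A$. Hence $w_i=f_i/\{F_i(1-F_i)\}$ is $C$-Lipschitz there and lies in $[c,C]$.

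## 2. Exact identities

Let $s=\operatorname{sign}(Y-\Delta)\in\{-1,0,1\}^n$ be the residual sign pattern. Put $B=\{i:s_i=0\}$, $b_i=1\{i\in B\}$ and $\mathcal G=\sigma(s,\delta)$.

**Lemma 1.**

(i) Almost surely $|B|=p$ and the submatrix $X_B$ is invertible.

(ii) Given $\mathcal G$, the $Y_i$ are independent. For $i\in B$, $Y_i=\Delta_i$. Otherwise $Y_i$ has law $F_i$ conditioned on $s_i(Y_i-\Delta_i)>0$.

(iii) For each pattern of positive probability, the joint density of $(s,\delta)$ on $\{u:|Xu|_\infty<r\}$ is
$$\pi_s(u)=|\det X_B|\prod_{s_i=0}f_i(x_i'u)\prod_{s_i=-1}F_i(x_i'u)\prod_{s_i=1}\{1-F_i(x_i'u)\}.$$

*Proof.* The minimisers form a compact convex set, of which $\delta$ is an extreme point. If some $u\ne0$ had $X_Bu=0$, the loss would be affine, hence constant, on a short segment through $\delta$ in direction $u$. So $B$ contains a set $B_0$ with $X_{B_0}$ invertible. For every such $B_0$ and $i\notin B_0$, the event $Y_i=x_i'X_{B_0}^{-1}Y_{B_0}$ is null. This proves (i).

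The increments of the loss near a point $u$ depend only on $\operatorname{sign}(Y-Xu)$. By convexity, these increments determine whether $u$ is the lexicographically smallest minimiser. Therefore, if $s^0$ is an attainable pattern whose zero set $B$ has $X_B$ invertible,
$$\{s=s^0\}=\bigcap_{i\notin B}\big\{s_i^0(Y_i-x_i'X_B^{-1}Y_B)>0\big\},$$
and $\delta=X_B^{-1}Y_B$ on this event. Given $Y_B$, it is a product event. This proves (ii), and a change of variables gives (iii). ∎

Suppose $g_i$ is bounded and $Eg_i(Y_i)=0$. Set $\hat g_i=E[g_i(Y_i)\mid\mathcal G]$. By Lemma 1(ii), for every nonempty index set $I$,
$$\prod_{i\in I}\hat g_i=E\Big[\prod_{i\in I}g_i(Y_i)\Bigm|\mathcal G\Big],\qquad E\prod_{i\in I}\hat g_i=0. \tag{2}$$

The basic example is $\eta_i=1-2F_i(Y_i)$. These variables are independent and uniform on $[-1,1]$, and
$$\xi_i:=E[\eta_i\mid\mathcal G]=\begin{cases}1\{Y_i<\Delta_i\}-F_i(\Delta_i),&i\notin B,\\ 1-2F_i(\Delta_i),&i\in B.\end{cases}$$
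So these centred signs, although evaluated at the random fit, are exactly uncorrelated. If $\Phi$ is convex and $L$-Lipschitz, Jensen's inequality and (T1) give
$$P\{\Phi(\xi)>E\Phi(\eta)+x\}\le L^2/x^2. \tag{3}$$

More generally, let $\phi_i$ be Lipschitz on $[-r,r]$, extended continuously by constants. Take $g_i=\phi_i(1-2F_i)+\phi_i'/w_i$, where the last term is zero outside $(-r,r)$. The product rule gives
$$\int_{-\infty}^yg_i\,dF_i=\phi_i(y)F_i(y)\{1-F_i(y)\}.$$
Thus $g_i$ is centred, and (2) holds for
$$\hat g_i=\phi_i(\Delta_i)\xi_i+b_i\,\phi_i'(\Delta_i)/w_i(\Delta_i). \tag{4}$$

We also need the optimality condition. Write $\boldsymbol\tau=(\tau_i)$. By the subgradient condition and (1), there is $a\in[0,1]^n$ with
$$X'(a-\boldsymbol\tau)=0,\qquad a_i=1\{Y_i<\Delta_i\}\quad(i\notin B).$$
Since $X_B$ is invertible, $a$ is a function of $s$. By the formula for $\xi_i$,
$$\xi_i=a_i-F_i(\Delta_i)+t_i,\qquad t_i=b_i\{1-F_i(\Delta_i)-a_i\},\qquad |t_i|\le b_i. \tag{5}$$
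Let $D=\operatorname{diag}(f_i(0))$. When $|\Delta|_\infty\le r$, Taylor expansion turns (5) into
$$\xi=(a-\boldsymbol\tau)-D\Delta+e,\qquad |e_i|\le b_i+A\Delta_i^2. \tag{6}$$

## 3. Localisation

For a constant $r_0\in(0,r)$ to be chosen, let $\mathcal E=\{\sqrt\kappa|\delta|\le r_0\}$.

**Lemma 2.** We have $E[|\delta|^21_{\mathcal E}]\le4A^2p$. If $\varepsilon\le r_0/(8A)$, then
$$P(\sqrt\kappa|\delta|>r_0/2)\le16A^2\kappa/r_0^2.$$

*Proof.* By (A) and (5),
$$A^{-1}|\delta|\min(|\delta|,r/\sqrt\kappa)\le\sum_i\Delta_i\{F_i(\Delta_i)-\tau_i\}=\Delta'(t-\xi)\le|\delta|(\sqrt p+|X'\xi|).$$
By (2), $E|X'\xi|^2\le p$, which gives the first claim. If $\sqrt\kappa|\delta|>r_0/2$, the display forces $|X'\xi|>\sqrt p+r_0/(4A\sqrt\kappa)$. Apply (3) with $\Phi(y)=|X'y|$. ∎

## 4. The interpolated observations

The main estimate says that the $p$ interpolated observations carry little weight in all directions simultaneously. Let $\mathbb V=\{Xu:|u|\le1\}$ and
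$$N=\sup_{v\in\mathbb V}\sum_ib_i|v_i|,\qquad M=N+|\Delta|_4^2.$$
By Cauchy–Schwarz,
$$|y_i|\le C(b_i+\Delta_i^2)\text{ for all }i\quad\Longrightarrow\quad|X'y|\le CM. \tag{7}$$

**Proposition 3.** There are constants $r_0,\varepsilon_0>0$ such that $E[M1_{\mathcal E}]\le C\varepsilon$ whenever $\varepsilon\le\varepsilon_0$.

*Proof.* The constants in Steps 1–4 do not depend on $r_0$.

**Step 1: linearisation.** Let $K=XJ^{-1}X'$. Then $|K_{ij}|\le A\sqrt{h_ih_j}$ and $\sum_jK_{ij}^2\le A^2h_i$. Applying $K$ to (6) gives, on $\mathcal E$,
$$\Delta=-K\xi+R,\qquad R=Ke,\qquad |R|\le CM,\qquad |R|_\infty\le A\kappa|e|_1\le C(\varepsilon^2+r_0^2).$$
Since $|R|_4^2\le|R|_\infty|R|$,
$$|\Delta|_4^2\le2|K\xi|_4^2+C(\varepsilon^2+r_0^2)M. \tag{8}$$
By Jensen's inequality,
$$E|K\xi|_4^2\le\Big(\sum_iE(K\eta)_i^4\Big)^{1/2}\le C\Big(\sum_i h_i^2\Big)^{1/2}\le C\varepsilon.$$

**Step 2: smoothing the absolute value.** For integers $0\le k\le\log_2\sqrt p$, set
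$$m_k=2^k\sqrt{\kappa/p},\qquad \alpha_k=\frac{2^k}{(k+1)\sqrt p},\qquad \theta_k(y)=\min\{1,(|y|/m_k-1)_+\}.$$
With $G\sim N(0,I_p)$ independent of the data, define the deterministic functions
$$\omega_i(y)=\sum_km_k\,E\theta_k(y+\alpha_kx_i'G)\ge0.$$
They have three properties.

First, $\omega_i(y)\ge\frac12(|y|-m_0)_+$ for $|y|\le\sqrt\kappa$. Indeed, $\sum_km_k\theta_k(y)=(|y|-m_0)_+$ on this range. Also, with probability at least $1/2$, adding symmetric noise does not decrease $|y|$.

Second, $\omega_i$ is $C$-Lipschitz. The derivative of its $k$th term is at most $P(m_k\le|y+\alpha_kx_i'G|\le2m_k)$ in absolute value. At most three $k$ satisfy $m_k/2<|y|<4m_k$. For the other $k$, this probability is at most $P(\alpha_k|x_i'G|\ge m_k/2)\le4/(k+1)^2$.

Third, the Gaussian tail bound gives
$$\omega_i(0)\le\sum_km_kP\{|x_i'G|>(k+1)\sqrt\kappa\}\le\sum_km_k\sqrt{h_i/\kappa}\,e^{-(k+1)^2/2}\le C\sqrt{h_i/p}.$$

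Write $\omega(v)=(\omega_i(v_i))_i$. Every $v\in\mathbb V$ has $|v|_\infty\le\sqrt\kappa$, and $m_0p=\varepsilon$. Hence
$$|\omega(v)|\le C,\qquad |\omega(v)|_\infty\le C\sqrt\kappa,\qquad N\le\varepsilon+2\sup_{v\in\mathbb V}\sum_ib_i\omega_i(v_i). \tag{9}$$

**Step 3: an exponential inequality.** Let $\zeta_i$ be the variable (4) with $\phi_i(y)=y$ on $[-r,r]$. Then $|\zeta_i|\le C$, and $\zeta_i=\Delta_i\xi_i+b_i/w_i(\Delta_i)$ on $\mathcal E$.

Fix a constant $\lambda>0$ with $\lambda|\zeta_i|\le1/2$ and $\lambda r\le1/2$, and put $\ell_i=\log(1+\lambda\zeta_i)$. On $[-\frac12,\frac12]$, the function $\log(1+x)$ is at least $x-x^2$ and has derivative at least $2/3$. So on $\mathcal E$,
$$\ell_i\ge cb_i+\lambda\Delta_i\xi_i-C\Delta_i^2. \tag{10}$$
For deterministic $\theta\in[0,1]^n$, Bernoulli's inequality and (2) give
$$E\exp\Big(\sum_i\theta_i\ell_i\Big)\le E\prod_i(1+\lambda\theta_i\zeta_i)=1.$$
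Consequently $\Xi_k=\log E_G\exp\{\sum_i\theta_k(\alpha_kx_i'G)\ell_i\}$ satisfies $E(\Xi_k)_+\le Ee^{\Xi_k}\le1$.

For $v=Xu\in\mathbb V$, apply (T5) with shift $u/\alpha_k$, multiply by $m_k$ and sum over $k$. This gives
$$\sup_{v\in\mathbb V}\sum_i\omega_i(v_i)\ell_i\le\Xi:=\sum_km_k\Big\{(\Xi_k)_++\frac1{2\alpha_k^2}\Big\}.$$
Moreover,
$$E\Xi\le2\sqrt\kappa+\varepsilon\sum_k(k+1)^22^{-k-1}\le C\varepsilon.$$
Combine this with (9), (10) and $\Delta=-K\xi+R$. The diagonal term $\sum_i\omega_i(v_i)K_{ii}\xi_i^2$ is at most $C\varepsilon$. We obtain, on $\mathcal E$,
$$N\le C\{\varepsilon+\Xi+|\Delta|_4^2+Q(\xi)+\Gamma(\xi)M\}, \tag{11}$$
where
$$Q(y)=\sup_{v\in\mathbb V}\Big|\sum_{i\ne j}\omega_i(v_i)K_{ij}y_iy_j\Big|,\qquad \Gamma(y)=\sup_{v,z\in\mathbb V}\sum_i\omega_i(v_i)z_iy_i.$$

**Step 4: the two suprema.** By (2), $Q(\xi)\le E[Q(\eta)\mid\mathcal G]$. Put $y_i=\eta_i\sum_{j\ne i}K_{ij}\tilde\eta_j$, so that $Ey_i^2\le Ch_i$. Apply (T3), and then (T4) to $\omega_i-\omega_i(0)$ conditionally on $\tilde\eta$:
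$$EQ(\xi)\le CE|X'y|+CE\Big|\sum_i\omega_i(0)y_i\Big|\le C\Big(\sum_ih_i^2\Big)^{1/2}\le C\varepsilon.$$

The function $\Gamma$ is convex and, by (9), $C\sqrt\kappa$-Lipschitz. By Jensen's inequality, $E\Gamma(\eta)\le CE\Gamma(g)$ for $g\sim N(0,I_n)$. With $\circ$ denoting the entrywise product,
$$|\omega(v)\circ z-\omega(\tilde v)\circ\tilde z|\le C\sqrt\kappa\,(|v-\tilde v|+|z-\tilde z|)\qquad(v,z,\tilde v,\tilde z\in\mathbb V).$$
The Sudakov–Fernique inequality therefore gives $E\Gamma(\eta)\le C\sqrt\kappa\sqrt p=C\varepsilon$.

**Step 5: absorption.** By (8) and (11), on $\mathcal E$,
$$M\le C_1\{\varepsilon+\Xi+Q(\xi)+|K\xi|_4^2\}+C_1\{\varepsilon^2+r_0^2+\Gamma(\xi)\}M.$$
Choose $r_0$ with $C_1r_0^2\le1/4$. Choose $\varepsilon_0\le1$ so that $C_1\varepsilon^2\le1/4$ and $C_1E\Gamma(\eta)\le1/8$.

Where $C_1\Gamma(\xi)\le1/4$, the last term is absorbed. This event contributes at most $C\varepsilon$ to $E[M1_{\mathcal E}]$. Its complement has probability at most $C\kappa$ by (3). Everywhere on $\mathcal E$ we have $M\le\sqrt p+|\Delta|_\infty|\delta|\le C/\sqrt\kappa$. So the complement contributes at most $C\sqrt\kappa\le C\varepsilon$. ∎

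Fix this $r_0$. For random vectors, write $V\approx V'$ if $E[|V-V'|1_{\mathcal E}]\le C\varepsilon$.

**Lemma 4.** We have $X'y\approx0$ in each of the following cases.

(i) $|y_i|\le C(b_i+\Delta_i^2)$ on $\mathcal E$.

(ii) $|y_i|\le C$ always, $Ey_iy_j=0$ for $i\ne j$, and $|y_i|\le C(b_i+|\Delta_i|)$ on $\mathcal E$.

*Proof.* Case (i) follows from (7) and Proposition 3. In case (ii), Lemma 2 gives
$$E|X'y|^2=\sum_ih_iEy_i^2\le C\kappa\{p+E[|\delta|^21_{\mathcal E}]\}+CpP(\mathcal E^c)\le C\varepsilon^2.\qquad∎$$

## 5. Proof of Theorem 1

We first prove a central limit theorem for sums that already have a Gaussian component. Write $\|\cdot\|_F$ for the Frobenius norm.

**Lemma 5.** Let $y_i$ be independent and centred, with $|y_i|\le1$. Let $U$ have rows $u_i'$ and $\|U\|\le C$. Let $Z\sim N(0,\Lambda)$ be independent of $y$, with $\Lambda\succeq cI$. For any numbers $v_i\ge0$,
$$d_{TV}\Big(U'y+Z,\;N\big(0,\textstyle\sum_iv_iu_iu_i'+\Lambda\big)\Big)\le C\big(\sum_i|u_i|^4\big)^{1/2}+C\big\|\sum_i(Ey_i^2-v_i)u_iu_i'\big\|_F.$$

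*Proof.* Choose a constant $\nu>0$ with $\nu^2(U'U+I)\preceq\Lambda$. Let $\tilde y_i=y_i+\nu g_i$ with $g_i$ standard normal, let $y_i^*\sim N(0,v_i+\nu^2)$, and let $G\sim N(0,I_p)$. All new variables are independent. After removing a common Gaussian summand, it suffices to compare $U'\tilde y+\nu G$ with $U'y^*+\nu G$.

For a Borel set $O$, put $\Phi(x)=P(x+\nu G\in O)$. Then
$$\nabla^2\Phi(x)=\nu^{-2}E[1_O(x+\nu G)(GG'-I)].$$
Since $\operatorname{Var}(G'LG)=2\|L\|_F^2$ for symmetric $L$, we have $\|\nabla^2\Phi\|_F\le\sqrt2\,\nu^{-2}$.

Let $k_i(x)=E[y_i1\{y_i>x\}]$. This function takes values in $[0,1]$, vanishes outside $[-1,1]$, and has integral $Ey_i^2$. Let $\varphi_\nu$ be the $N(0,\nu^2)$ density and $q_i$ the density of $\tilde y_i$. Put $T_i=\nu^2+(k_i*\varphi_\nu)(\tilde y_i)/q_i(\tilde y_i)$. Integration by parts gives $E[\tilde y_i\phi(\tilde y_i)]=E[T_i\phi'(\tilde y_i)]$ for smooth Lipschitz $\phi$. Also,
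$$ET_i=\nu^2+Ey_i^2,\qquad 0\le T_i-\nu^2\le2\exp\{(4|\tilde y_i|+1)/(2\nu^2)\},$$
so $\operatorname{Var}T_i\le C$.

For $V_t=U'(\sqrt t\,\tilde y+\sqrt{1-t}\,y^*)$ we get
$$\frac d{dt}E\Phi(V_t)=\frac12E\Big\langle\nabla^2\Phi(V_t),\sum_i(T_i-v_i-\nu^2)u_iu_i'\Big\rangle.$$
By independence, $E\|\sum_i(T_i-ET_i)u_iu_i'\|_F^2\le C\sum_i|u_i|^4$. Integrating over $t\in[0,1]$ proves the lemma. ∎

Now define
$$S=\operatorname{diag}\{\tau_i(1-\tau_i)\},\quad W=DS^{-1},\quad H=X'WDX,\quad \mu_s=H^{-1}X'W(a-\boldsymbol\tau).$$
The eigenvalues of $H$ lie in $[c,C]$, and $\mu_s$ depends only on the pattern. Let $Z\sim N(0,H^{-1})$ be independent of the data.

**Step 1: given the pattern, the estimator is nearly Gaussian.** Differentiating the density in Lemma 1(iii) gives, almost surely on $\mathcal E$,
$$\nabla\log\pi_s(\delta)=\sum_ix_i\{w_i(\Delta_i)\xi_i+O(b_i)\}.$$
Apply (4) with $\phi_i=w_i-w_i(0)$. It shows that $\{w_i(\Delta_i)-w_i(0)\}\xi_i=\hat g_i+O(b_i)$, where the $\hat g_i$ satisfy Lemma 4(ii). The $O(b_i)$ terms satisfy Lemma 4(i). Using (6) and Lemma 4(i) once more,
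$$\nabla\log\pi_s(\delta)\approx X'W\xi\approx-H(\delta-\mu_s). \tag{12}$$

Let $\gamma_s$ be the $N(\mu_s,H^{-1})$ density. Take a cutoff $\chi:\mathbb R^p\to[0,1]$ with $|\nabla\chi|\le C\sqrt\kappa$, equal to one for $\sqrt\kappa|u|\le r_0/2$ and zero for $\sqrt\kappa|u|\ge r_0$. Put $c_s=\int\chi\pi_s$. Apply (T2) to the compactly supported Lipschitz function $\chi\pi_s/\gamma_s$, and sum over patterns:
$$\sum_s\int|\chi\pi_s-c_s\gamma_s|\le C\sqrt\kappa+CE\big[|\nabla\log\pi_s(\delta)+H(\delta-\mu_s)|1_{\mathcal E}\big]\le C\varepsilon.$$
The law of $\delta$ exceeds $\sum_s\chi\pi_s$ by a positive measure of mass $E[1-\chi(\delta)]$. The law of $\mu_s+Z$ exceeds $\sum_sc_s\gamma_s$ by one of the same mass. By Lemma 2, this mass is at most $C\kappa$. Hence
$$d_{TV}(\delta,\mu_s+Z)\le C\varepsilon. \tag{13}$$

**Step 2: the centre.** Equation (6) and Lemma 4(i) give $\delta\approx-J^{-1}X'\xi$. Together with (12),
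$$\mu_s\approx U'\xi,\qquad U'=H^{-1}X'W-J^{-1}X'.$$
Here $\|U\|\le C$ and $|u_i|^2\le Ch_i$. Since $WS=D$, expanding the product gives
$$U'SU+H^{-1}=\Sigma. \tag{14}$$

Let $\psi_i=1\{Y_i\le0\}-\tau_i$ and $\hat\psi_i=E[\psi_i\mid\mathcal G]$. For $i\notin B$, the indicator $1\{Y_i\le0\}$ differs from $a_i$ only when $Y_i$ lies between $0$ and $\Delta_i$. On $\mathcal E$, this has conditional probability at most $C|\Delta_i|$. For $i\in B$, $Y_i$ is determined by $\mathcal G$. Therefore, on $\mathcal E$,
$$|\hat\psi_i-\xi_i|\le C(b_i+|\Delta_i|),\qquad \vartheta_i:=\operatorname{Var}(\psi_i\mid\mathcal G)\le C|\Delta_i|.$$
By (2), the variables $\hat\psi_i-\xi_i$ are centred and uncorrelated. Lemma 4(ii) gives $\mu_s\approx U'\hat\psi$. Since $d_{TV}(x+Z,y+Z)\le C|x-y|$ and $P(\mathcal E^c)\le C\kappa$,
$$d_{TV}(\mu_s+Z,U'\hat\psi+Z)\le C\varepsilon. \tag{15}$$

**Step 3: passing to independent signs.** Given $\mathcal G$, the variables $\psi_i-\hat\psi_i$ are independent, centred and bounded by one. On $\mathcal E$,
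$$\Big\|\sum_i\vartheta_iu_iu_i'\Big\|_F^2=\sum_{i,j}\vartheta_i\vartheta_j(u_i'u_j)^2\le\sum_i\vartheta_i^2|Uu_i|^2\le C\kappa|\delta|^2.$$
Apply Lemma 5 conditionally on $\mathcal G$, with $v_i=0$, and average using Lemma 2:
$$d_{TV}(U'\hat\psi+Z,U'\psi+Z)\le C\varepsilon. \tag{16}$$
Finally, apply Lemma 5 unconditionally to $\psi$, with $v_i=\tau_i(1-\tau_i)$. By (14),
$$d_{TV}(U'\psi+Z,N(0,\Sigma))\le C\varepsilon.$$
Adding this to (13), (15) and (16) proves Theorem 1. ∎

**Remark.** For a single contrast, the tie-breaking rule is immaterial. Its smallest and largest values over the minimisers both come from lexicographic rules. So every measurable selection satisfies the Kolmogorov bound $C\sqrt{p\kappa}$ for every contrast.

## 6. Proof of Theorem 2

**(a)** Let $\sigma^2=\tau(1-\tau)$. Choose a Lipschitz distribution function with $F(y)=\tau+y+4y^2/\sigma^2$ near zero. Normalise $\beta=0$ and $X'X=I$, so that $\Sigma=\sigma^2I$. The function
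$$\Phi(u)=n^{-1/2}\sum_i\{F(x_i'u)-\tau\}$$
is $C$-Lipschitz.

Let $\delta^*\sim N(0,\Sigma)$. Since $|F(y)-\tau-y-4y^2/\sigma^2|\le Cy^4$ for all $y$, for small $\kappa$ we have
$$E\Phi(\delta^*)=n^{-1/2}\sum_i\{4h_i+O(h_i^2)\}\ge3p/\sqrt n.$$
The intercept gives $\sum_i(a_i-\tau)=0$. So (5) yields
$$\Phi(\delta)\le p/\sqrt n-n^{-1/2}\sum_i\xi_i.$$

Both $\Phi(\delta^*)-E\Phi(\delta^*)$ and $n^{-1/2}\sum_i\xi_i$ are centred and sub-Gaussian with bounded constants. This follows from Gaussian concentration for the first, and from Jensen's and Hoeffding's inequalities for the second.

Couple $\delta$ and $\delta^*$ to agree outside an event of probability $d$. The integral of either centred variable over that event is at most $Cd\sqrt{\log(e/d)}$ in absolute value. The same then holds over its complement. Integrating $\Phi(\delta)=\Phi(\delta^*)$ over the complement gives
$$2(1-d)\,p/\sqrt n\le Cd\sqrt{\log(e/d)},$$
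which proves (a).

**(b)** Take $p$ groups of even size $T$, $\beta=0$, and errors uniform on $[-\frac12,\frac12]$. Then $\kappa=1/T$. Let $L_j<R_j$ be the two middle order statistics of group $j$. In the natural coordinates $\hat\beta_j=L_j$, and
$$P(L_j\le0)=\tfrac12+\tfrac12P\{\mathrm{Bin}(T,\tfrac12)=T/2\}\ge\tfrac12+c/\sqrt T.$$
Under the normal approximation, the coordinate signs are independent and fair. The derivative of $P\{\mathrm{Bin}(p,\theta)\ge\lceil p/2\rceil\}$ in $\theta$ is nonnegative. By Stirling's formula it is at least $c\sqrt p$ for $0\le\theta-\frac12\le1/(4\sqrt p)$. Hence $d\ge c\min(1,\sqrt{p/T})$.

**(c)** Add to this layout one observation $Y_0$ with row $p^{-1}(1,\dots,1)$. Then $n=pT+1$ and $\kappa\le1/T$. Let $T\to\infty$ with $p/T\to\lambda^2$, and let bars denote averages over groups.

The loss of group $j$ is constant on $[L_j,R_j]$ and has slope at least one in magnitude outside. The new observation contributes slope at most $1/(2p)$ in each coordinate. So every minimiser lies in $\prod_j[L_j,R_j]$, and its average is the point of $[\bar L,\bar R]$ nearest to $Y_0$. With probability tending to one,
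$$\frac1p\sum_j\hat\beta_j=\frac{\bar L+\bar R}2+\operatorname{sign}(Y_0)\frac{\bar R-\bar L}2.$$
The midpoints $(L_j+R_j)/2$ are i.i.d. and symmetric, with variance asymptotic to $1/(4T)$ and fourth moment $O(T^{-2})$. The gaps $R_j-L_j$ have mean $1/(T+1)$ and variance $O(T^{-2})$.

Multiply the display by $2\sqrt{pT}$. The first term tends to $N(0,1)$ by Lyapunov's theorem. The second is $\lambda\operatorname{sign}(Y_0)+o_P(1)$, and $Y_0$ is independent of the first term. The limit has characteristic function $e^{-t^2/2}\cos\lambda t$, so it is not normal. The convergence-of-types theorem gives the last assertion. ∎

## 7. Consequences

**Corollary 6 (random designs).** Let $(x_i,Y_i)$ be i.i.d., with $P(Y\le x'\beta\mid x)=\tau$ and (A) holding conditionally. Suppose $G_0=Exx'$ is nonsingular. Put $J_0=E[f(0\mid x)xx']$ and $m_n=E\max_ix_i'G_0^{-1}x_i$. Then
$$d_{TV}\Big(\sqrt n(\hat\beta-\beta),\;N\big(0,\tau(1-\tau)J_0^{-1}G_0J_0^{-1}\big)\Big)\le C\sqrt{pm_n/n}.$$
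For uniformly sub-Gaussian standardised rows, $m_n=O(p+\log n)$, so $p^2=o(n)$ suffices.

*Proof.* Take $G_0=I$. By symmetrisation and Cauchy–Schwarz,
$$E\|X'X/n-I\|_F+E\|J/n-J_0\|_F\le\frac CnE\Big(\sum_i|x_i|^4\Big)^{1/2}\le C\sqrt{pm_n/n}.$$
By Markov's inequality we may discard the event $\|X'X/n-I\|_F>1/2$. On its complement $\kappa\le2\max_i|x_i|^2/n$, and Theorem 1 applies conditionally. By Pinsker's inequality, the distance between centred Gaussians whose covariances have eigenvalues in $[c,C]$ is at most $C$ times the Frobenius distance of the covariances. Now take expectations. ∎

We return to Kim's model. Let $(T_i,z_i,Y_i)$ be i.i.d., with conditional $\tau$-quantile
$$q(t,z)=\sum_{j=1}^m\beta_j(t)z_j.$$
Assume the following.

* The errors $Y-q(T,z)$ satisfy (A) conditionally, and may otherwise depend on $(T,z)$ in any way.
* $T$ has a density bounded below on $[0,1]$.
* $|z|^2\le Cm$ and $E[zz'\mid T]\succeq cI$.

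Let $\pi(t)$ be a vector of $k$ normalised B-splines of fixed order, with deterministic quasi-uniform knots. Regress $Y$ on $x=z\otimes\pi(T)$, so that $p=mk$. Suppose some $\theta_0$ satisfies $|q(T,z)-x'\theta_0|\le\iota$ almost surely. Constants may now also depend on those in these assumptions.

**Corollary 7 (varying coefficients).** If $\iota\sqrt{mk}\le c$, the following holds with probability at least $1-C(mk)^2/n$ over the design. The conditional joint law of the $m$ estimated curves is within $Cmk/\sqrt n$, in total variation, of the Gaussian process obtained by drawing the spline coefficients from $N(\theta,\Sigma)$. Here $\theta$ is the population fit (1).

*Proof.* Stability of the B-spline basis gives $\int\pi\pi'\,dt\succeq(c/k)I$. Hence $G_0\succeq(c/k)I$ and $x'G_0^{-1}x\le Cp$. The standardised Gram matrix has expected squared Frobenius error at most $Cp^2/n$. So $\kappa\le Cp/n$ with the stated probability.

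The expected excess loss is convex, coercive and differentiable, so $\theta$ exists. It remains to check (A) at $\theta$. Put $v=X(\theta-\theta_0)$, and let $F_i^0$ be the conditional distribution function of $Y_i-x_i'\theta_0$. For $c$ small, $\iota\le r/2$. As in Lemma 2,
$$A^{-1}|v|\min(|v|,r/\sqrt\kappa)\le\sum_iv_i\{F_i^0(v_i)-F_i^0(0)\}=\sum_iv_i\{\tau-F_i^0(0)\}\le A\iota\sqrt n\,|v|.$$
For $c$ small, this gives $|v|_\infty\le\sqrt\kappa|v|\le r/2$. So $|x_i'\theta-q(T_i,z_i)|\le r$, and (A) holds at $\theta$ with $r/2$ in place of $r$. Apply Theorem 1. ∎

Suppose $m$ is fixed and the coefficients are Hölder of order $\gamma$. With splines of sufficiently high order, $\iota=O(k^{-\gamma})$. For the rate-optimal choice $k\asymp n^{1/(2\gamma+1)}$, both $\iota\sqrt k$ and $k^2/n$ tend to zero whenever $\gamma>1/2$. This is the whole smoothness range of Kim's convergence-rate theorem.

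Compared with that theorem, we allow heteroscedasticity and growing $m$, but we require a locally Lipschitz error density rather than one continuous at zero. As usual, inference on the true curves must also account for the approximation bias.

Finally, standard errors need no further growth condition. Consider the estimator of Powell (1991):
$$\hat J=\frac1{2\varpi}\sum_i1\{|Y_i-x_i'\hat\beta|\le\varpi\}x_ix_i',\qquad \hat\Sigma=\tau(1-\tau)\hat J^{-1}X'X\hat J^{-1}.$$

**Corollary 8.** Suppose (A) holds, $\tau_i=\tau$ and $p\kappa\to0$. Take $\varpi=(p\kappa)^{1/4}$. For any deterministic $c_n\ne0$,
$$c_n'(\hat\beta-\beta)\big/(c_n'\hat\Sigma c_n)^{1/2}\Rightarrow N(0,1).$$

*Proof.* Normalise as in Section 1.3. By Lemma 2, $|\Delta|_\infty=O_P(\varepsilon)$. On $\{|\Delta|_\infty\le L\varepsilon\}$ we have $J_-\preceq\hat J\preceq J_+$, where
$$J_\pm=(2\varpi)^{-1}\sum_i1\{|Y_i|\le\varpi\pm L\varepsilon\}x_ix_i'.$$
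For fixed $L$,
$$\|EJ_\pm-J\|=O(\varpi+\varepsilon/\varpi),\qquad E\|J_\pm-EJ_\pm\|_F^2=O(\varepsilon^2/\varpi).$$
Both tend to zero, so $\|\hat\Sigma-\Sigma\|\to0$ in probability. The eigenvalues of $\Sigma$ lie in $[c,C]$, and Theorem 1 completes the proof. ∎
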